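\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\sat}{\operatorname{sat}}

\title{Iterative Decoding of Bit-Interleaved Coded Modulation Achieves the Generalized Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bit-interleaved coded modulation (BICM) when a low-density parity-check (LDPC) code is decoded by the sum-product algorithm from mismatched log-likelihood ratios. The generalized mutual information (GMI) is routinely used to predict the performance of such receivers. Yet its achievability is usually proved for maximum-metric decoding of random codes, and the capacity theorems for sum-product decoding of LDPC codes assume exact likelihoods. We prove that sum-product decoding achieves the GMI, and does so universally. For every label length, code rate and gap $\delta>0$, we construct a single sequence of LDPC codes and a single serial schedule. The block error probability vanishes exponentially for every memoryless channel, labeling and demapper whose GMI per bit exceeds the code rate by $\delta$. With a random interleaver, no assumption on the channel is needed: the error probability is at most the probability that the empirical GMI of the received block falls short, plus an exponentially small term. The proof replaces channel degradation, which is unavailable under mismatch, by an exact conservation law for the logarithmic loss of the messages. The achievable rates include the BICM capacity, the max-log GMI, the LM rate of any symbol metric and the coded modulation capacity. They also include the area under the EXIT curve of any demapper, matched or not, which gives the pseudo-generalized mutual information of iterative BICM an operational meaning.
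\end{abstract}

\section{Introduction}

In bit-interleaved coded modulation (BICM) \cite{zehavi,caire}, a demapper turns each channel output into one soft value per label bit, and a binary decoder does the rest. Martinez \emph{et al.} \cite{martinez} treated this receiver as a mismatched decoder \cite{kaplan,merhav} and showed that it achieves the generalized mutual information (GMI) of its metric. Their analysis covers approximate demappers as well as exact ones. The GMI has since become a standard figure of merit \cite{nguyen}, and its measured value is used to predict whether a given code will decode \cite{alvarado}.

The decoder in that analysis searches a random codebook for the word of largest metric. A real receiver instead runs the sum-product algorithm on a low-density parity-check (LDPC) code, possibly with feedback to the demapper \cite{li}. Martinez \emph{et al.} leave open how mismatched-decoding rates relate to iterative decoding. They also observe that the information measure used in EXIT charts has the form of a GMI without being an achievable rate.

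For exact log-likelihood ratios much is now known. Kudekar, Richardson and Urbanke \cite{kru} proved that one spatially coupled LDPC ensemble approaches capacity on all binary-input symmetric channels of a given capacity; see also \cite{kumar,kasai}. These proofs use the fact that every message is a true log-likelihood ratio, so that density evolution is monotone under degradation. Mismatch destroys this property, since an additional message may make a belief worse. Yedla \emph{et al.} \cite{yedla} computed thresholds of coupled codes with exact and max-log demappers, and conjectured that they approach the limits given by the GMI. For polar codes, Alsan and Telatar \cite{alsan,alsantelatar} showed that mismatched successive cancellation decoding achieves the GMI of a binary channel, but standard polar codes are not universal even without mismatch \cite{hassani}. We know of no proof that sum-product decoding of LDPC codes achieves the GMI of a general metric.

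In this paper we give such a proof. The code and the schedule depend only on the number of bits per symbol, the rate and the gap. They work simultaneously for all labelings, all demappers and all channels, including channels with memory and nonergodic ones. All that matters is the empirical GMI of the soft values that were actually received. As always in mismatched decoding, the receiver is fixed: it does not estimate the channel or recalibrate its inputs. Its only departures from textbook sum-product decoding are saturation and the order of the updates.

The code is convolutional, and its parity checks have widely separated delays. This makes the messages flow through a rectangular array in which every crossing conserves the logarithmic loss. An input whose loss is below the redundancy must then leave a surplus in the check messages, and the surplus forces a correct decision.

Several ingredients come from earlier work. The identity at one crossing is the chain rule behind polar codes \cite{arikan}, applied to mismatched metrics in \cite{alsan,alsantelatar}. The order in which messages are combined is related to the universal polar construction of \c{S}a\c{s}o\u{g}lu and Wang \cite{sasoglu}, which treats matched decoding. The parity-check matrix is a convolutional form of an array code \cite{fan}, and the mapping is that of delayed BICM \cite{ma}. Residual errors are removed by an expander argument \cite{sipser,burshtein}.

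Section~\ref{sec:model} describes the channel, the codes and the decoder. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:rates} derives the rates of bit and symbol metrics, and Section~\ref{sec:ext} treats extrinsic side information. Section~\ref{sec:concl} lists what remains open.

\section{Channel Model and Code Ensembles}
\label{sec:model}

\subsection{Channel Model}

Let $\mu:\{0,1\}^m\to\Xc$ be a labeling, not necessarily one-to-one. A block consists of $N$ channel uses and $n=mN$ label bits. Use $i$ carries the symbol $\mu(u_{i,1},\dots,u_{i,m})$. The channel is an arbitrary transition law from $\Xc^N$ to an output $\yv$.

A \emph{demapper} is a family of measurable functions
\begin{equation}
\Lambda_{i,j}=\varphi_{i,j}(\yv,u_{i,1},\dots,u_{i,j-1})\in[-\infty,\infty].
\end{equation}
The value $\Lambda_{i,j}$ is used as a log-likelihood ratio for $u_{i,j}$, with positive values favoring zero. It need not be the true ratio. A classical BICM demapper ignores the earlier bits of the label. A demapper with feedback uses them, and the receiver then supplies its own decisions in their place.

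With the true bits as arguments, put $\lambda_{i,j}=(-1)^{u_{i,j}}\Lambda_{i,j}$. We call $(\lambda_{i,1},\dots,\lambda_{i,m})$ the \emph{record} of use $i$. The \emph{logarithmic loss} and the \emph{empirical GMI} per bit are
\begin{equation}
\xi(x)=\log_2(1+e^{-x}),\qquad
\hat I=1-\frac1n\sum_{i=1}^N\sum_{j=1}^m\xi(\lambda_{i,j}).
\end{equation}

We say that the system is \emph{memoryless} if the channel is memoryless and $\Lambda_{i,j}=\varphi_j(y_i,u_{i,1},\dots,u_{i,j-1})$. For independent uniform label bits the records are then independent copies of a vector $(\lambda_1,\dots,\lambda_m)$. The GMI of the demapper, in bits per channel use, is
\begin{equation}
I_\varphi=\sum_{j=1}^m\EE\bigl[1-\xi(\lambda_j)\bigr].
\end{equation}
Section~\ref{sec:rates} identifies this quantity with the usual GMI.

\subsection{Code Ensembles}

\subsubsection{Parameters}
Fix $m\ge1$, $0<r<1$ and $0<\delta<1-r$, and put $M=8+\ln(1/\delta)$. Let $k$ be the smallest positive multiple of $m$ such that
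\begin{equation}
\delta k\ge 10M\ln\frac8\alpha,
\qquad\text{where}\quad
w=\Bigl\lceil\frac{32k}{\delta}\Bigr\rceil,\quad
\alpha=\frac{1}{2\cdot10^5\,w^2}.
\label{eq:k}
\end{equation}
For fixed $m$ we have $k=O(\delta^{-1}\ln^2(2/\delta))$. Set
\begin{equation}
K=\bigl\lceil(1-r-\delta/2)k\bigr\rceil,\qquad
d_l=k^{K-l}\ \ (0\le l\le K),\qquad
T=\Bigl\lceil\frac{4(m+1)d_0}{\delta}\Bigr\rceil,
\end{equation}
and $A=2M+\ln(4w)$. Since $\ln(8/\alpha)\ge12+\ln(4w)$, these choices give
\begin{equation}
\delta k\ge960,\quad
K\le\Bigl(1-r-\frac{3\delta}8\Bigr)k\le k-1,\quad
\xi(M)\le\frac{\delta}{16},\quad
A\le\frac{\delta k}5-M-1.
\label{eq:facts}
\end{equation}
The block length grows through one further parameter $Z$, a multiple of $w$. We write $n_0=kZ$.

\begin{lemma}\label{lem:graph}
There is a simple bipartite graph with $n_0$ variable nodes of degree $4k$ and check nodes of degree $w$, in which every set $S$ of at most $\alpha n_0$ variables has at least $\frac{23}{24}\,4k|S|$ neighbors.
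\end{lemma}

\begin{IEEEproof}
Take $4k$ independent uniform partitions of the variables into groups of size $w$, and let the groups be the checks. Fix a set of size $\sigma\le\alpha n_0$ and place its elements one by one in each partition. Given the past, a placement hits a group already used by the set with probability at most $2\sigma w/n_0$. The set violates the claim only if there are at least $h=\lceil k\sigma/6\rceil\ge2\sigma$ such hits. This has probability at most
\[
\binom{4k\sigma}{h}\Bigl(\frac{2\sigma w}{n_0}\Bigr)^{h}
\le\Bigl(\frac{48e\,\sigma w}{n_0}\Bigr)^{h}
\le\Bigl(\frac{48e\,\sigma w}{n_0}\Bigr)^{2\sigma}.
\]
There are at most $(en_0/\sigma)^\sigma$ sets of size $\sigma$. The total probability of a violation is thus at most $\sum_{\sigma\ge1}(48^2e^3w^2\alpha)^\sigma\le\sum_{\sigma\ge1}4^{-\sigma}<1$.
\end{IEEEproof}

\subsubsection{Binary Code}
The code bits $b(t,a,z)$ are indexed by a \emph{slot} $t\in\ZZ$, a \emph{column} $a\in\{1,\dots,k\}$ and a \emph{copy} $z\in\{1,\dots,Z\}$. They are zero unless $1\le t\le T$, and they satisfy two kinds of checks.
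\begin{itemize}
\item \emph{Row checks.} For each row $l\in\{1,\dots,K\}$, each $\tau\in\ZZ$ and each $z$,
\begin{equation}
\bigoplus_{a=1}^k b(\tau+ad_l,a,z)=0.
\end{equation}
\item \emph{Local checks.} For $1\le t\le T$, the $n_0$ bits of slot $t$ satisfy the checks of the graph of Lemma~\ref{lem:graph}.
\end{itemize}
Every bit lies in exactly one check of each row. Variable degrees are below $5k$ and check degrees are at most $w$, whatever the block length.

\subsubsection{Mapping}
For $0\le\gamma<k/m$, $1-md_0\le\tau\le T$ and each $z$, form the \emph{word}
\begin{equation}
\bigl(b(\tau+jd_0,\ \gamma m+j,\ z)\bigr)_{j=1}^m .
\label{eq:word}
\end{equation}
Each bit in slots $1,\dots,T+d_0$ belongs to exactly one word. An interleaver assigns the words to the channel uses. A scrambler then adds independent uniform bits \cite{hou}, which gives the labels $u_{i,j}$. The receiver knows the interleaver and the scrambler. The block length is $n=kZ(T+md_0)$.

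For each $l$ and $z$, at most $T+d_0$ row checks involve slots $1,\dots,T$. There are at most $n_0\delta/8$ local checks per slot. By \eqref{eq:facts} and the choice of $T$, the dimension of the code is therefore at least
\begin{equation}
kZ\Bigl[T\Bigl(1-\frac Kk-\frac\delta8\Bigr)-d_0\Bigr]
\ge kZ\Bigl[T\Bigl(r+\frac\delta4\Bigr)-d_0\Bigr]\ge rn .
\label{eq:rate}
\end{equation}

\subsection{Decoder}

Let $\sat(x)$ be $x$ clipped to $[-M,M]$, and put $\theta=\tanh(M/2)$. The \emph{input} of a variable node is its descrambled demapper value, passed through $\sat$. Its \emph{total} is its input plus the latest messages from all its checks, where a message not yet sent counts as zero. The message from a variable to a check is its total minus the latest message from that check. A check sends to a neighbor the value $\beta$ given by
\begin{equation}
\tanh\frac\beta2=\theta\prod_{v}\tanh\frac{x_v}{2},
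\label{eq:check}
\end{equation}
where the $x_v$ are the current messages from its other neighbors. These are the sum-product rules, with the factor $\theta$ keeping $|\beta|\le M$.

Bits in slots $t\le0$ are known and send $+\infty$. The zero bits in slots $T+1,\dots,T+d_0$ are treated as unknown, which keeps the message statistics the same up to the last slot. The schedule has one step for each $\tau=1-d_0,\dots,T-1$.
\begin{enumerate}
\item The demapper computes the inputs of slot $\tau+d_0$. By \eqref{eq:word}, the earlier bits of the words concerned lie in slots up to $\tau$, so they are known or already decided.
\item For $l=1,\dots,K$ in this order, if $\tau+d_l\ge1$, each check of row $l$ that has a neighbor in slot $\tau+d_l$ sends a message to that neighbor.
\item If $\tau\ge0$, the local checks of slot $\tau+1$ run $\lceil\log_2n_0\rceil$ parallel iterations. The bits of that slot are then decided by the signs of their totals.
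\end{enumerate}
Each row check sends at most one message along each edge. Apart from the demapper, decoding takes $O(k^2+k\log n)$ operations per bit.

\section{Achievability of the Generalized Mutual Information: Sum-Product Decoding}
\label{sec:main}

Let $P_e$ be the block error probability for any fixed codeword. It is averaged over the channel, the scrambler and, when it is random, the interleaver.

\begin{theorem}\label{thm:main}
Fix $m$, $r$ and $\delta$. There are $c>0$ and $Z_0$, depending only on these three numbers, such that for every multiple $Z\ge Z_0$ of $w$ the code has rate at least $r$ and the following hold.
\begin{enumerate}
\item[(a)] With a uniformly random interleaver, for every channel, labeling and demapper,
\begin{equation}
P_e\le\Pr\{\hat I<r+\delta\}+Te^{-cn}.
\label{eq:a}
\end{equation}
\item[(b)] With any fixed interleaver, for every memoryless system with $I_\varphi\ge m(r+\delta)$,
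\begin{equation}
P_e\le(T+1)e^{-cn}.
\label{eq:b}
\end{equation}
\end{enumerate}
\end{theorem}

The rate was checked in \eqref{eq:rate}. The rest of this section proves the two bounds.

Throughout, we multiply every input, total and message concerning a code bit $b$ by $(-1)^b$. All checks have even parity, so the update rules are unchanged, and a positive total now means a correct decision. We omit the copy $z$ when it plays no role. Write
\[
x\boxplus y=\ln\frac{1+e^{x+y}}{e^x+e^y},
\]
so that $\tanh\frac{x\boxplus y}2=\tanh\frac x2\tanh\frac y2$. Differentiation shows that $\boxplus$ is $1$-Lipschitz in each argument.

\subsection{Reference messages}

Let $g_0(t,a)$ be the value $\sat(\lambda_{i,j})$ that belongs to bit $(t,a)$. This is the input of that bit when the demapper receives correct decisions. For $1\le l\le K$ define the \emph{reference messages} by
\begin{align}
\tanh\frac{\beta_l(t,a)}2&=\theta\prod_{a'=a+1}^k\tanh\frac{g_{l-1}(t+(a'-a)d_l,\,a')}2,\label{eq:beta}\\
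g_l(t,a)&=g_{l-1}(t,a)+\beta_l(t,a).\label{eq:g}
\end{align}
We also use \eqref{eq:beta} for $a=0$.

By induction on $l$, the value $g_l(t,a)$ is a function of the inputs
\begin{equation}
g_0\Bigl(t+\sum_{i=1}^l\nu_id_i,\ a+\sum_{i=1}^l\nu_i\Bigr),\qquad
\nu_i\in\{0,1,\dots\},\quad\sum_{i=1}^l\nu_i\le k-a .
\label{eq:support}
\end{equation}
The message $\beta_l(t,a)$ involves only those with $\nu_l\ge1$. For $a\ge1$ the $\nu_i$ are the digits of the offset $\sum_i\nu_id_i$ in base $k$. This has two consequences.
\begin{itemize}
\item[(P1)] The messages $\beta_1(t,a),\dots,\beta_K(t,a)$ depend on disjoint sets of inputs. Indeed, every offset used by $\beta_l$ is divisible by $d_l$ and not by $d_{l-1}$.
\item[(P2)] The value $g_K(t,a)$ depends on at most one input from each of the slots $t,\dots,t+d_0-1$, and on no other. By \eqref{eq:word}, these inputs belong to different words.
\end{itemize}

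Call a slot \emph{settled} if all its totals are at least $kM/4$ at the end of its local iterations. A slot receives no messages after those iterations.

\begin{lemma}\label{lem:ref}
Let $1\le t\le T$, and suppose that slots $1,\dots,t-1$ are settled. When the local iterations of slot $t$ begin, the total of each bit $(t,a)$ is within $1$ of $g_K(t,a)$.
\end{lemma}

\begin{IEEEproof}
Only steps $\tau\le t-1$ have been run. All decisions used in them are correct, so all inputs computed so far equal $g_0$. A slot $t'$ receives its inputs at step $t'-d_0$ and its messages of row $l$ at step $t'-d_l$. Let $\tilde g_l(t',a)$ be the total just after row $l$, and let $\tilde g_0=g_0$.

Consider a check of row $l$ that sends to $(\tau+d_l,a)$ at step $\tau$. Its neighbors in columns $a'>a$ lie in slots $t'$ with
\[
\tau+2d_l\le t'\le\tau+kd_l=\tau+d_{l-1}.
\]
They have thus received their inputs and rows $1,\dots,l-1$, and nothing else. So they send $\tilde g_{l-1}$, as in \eqref{eq:beta}.

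Its neighbors in columns $a'<a$ lie in slots up to $\tau$, and send at least $kM/4-M$. Since $1-\tanh(x/2)\le2e^{-x}$, they multiply the product in \eqref{eq:check} by a number in $[1-2ke^{M-kM/4},1]$. The function $2\tanh^{-1}$ has slope at most $2e^M$ on $[-\theta,\theta]$. These neighbors therefore change the message by at most $\varepsilon=4ke^{2M-kM/4}$.

We claim that $|\tilde g_l-g_l|\le2^{l+k-a}\varepsilon$ in column $a$. This holds for $l=0$. If it holds for $l-1$, the Lipschitz property of $\boxplus$ bounds the difference at row $l$ by
\[
\varepsilon+\sum_{a'=a}^k2^{l-1+k-a'}\varepsilon\le2^{l+k-a}\varepsilon,
\]
which proves the claim. Finally, $M\ge8$ gives $\ln4\le3M/16$. Hence
\[
2^{K+k}\varepsilon\le4^k\varepsilon\le4ke^{-M(k/16-2)}\le4ke^{16-k/2}\le1,
\]
because $k\ge960$.
\end{IEEEproof}

\subsection{Conservation of the logarithmic loss}

For all real $x$ and $y$,
\[
(1+e^{-(x\boxplus y)})(1+e^{-(x+y)})=(1+e^{-x})(1+e^{-y}).
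\]
Taking logarithms gives
\begin{equation}
\xi(x\boxplus y)+\xi(x+y)=\xi(x)+\xi(y).
\label{eq:cons}
\end{equation}
This identity is pointwise, so it does not matter whether $x$ and $y$ are true log-likelihood ratios. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that the $g_0(t,a)$, $t\in\ZZ$, $1\le a\le k$, are independent, lie in $[-M,M]$, and have laws that depend only on $a$. If
\begin{equation}
\frac1k\sum_{a=1}^k\EE\,\xi(g_0(t,a))\le1-r-\frac{7\delta}8,
\label{eq:hyp}
\end{equation}
then for every $t$ and every $a\in\{1,\dots,k\}$,
\begin{equation}
\Pr\Bigl\{g_K(t,a)<\frac{\delta k}5-M\Bigr\}\le\exp\Bigl(-\frac{\delta k}{10M}\Bigr)\le\frac\alpha8 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The means $\eta_{l,a}=\EE\,\xi(\beta_l(t,a))$ and $\zeta_{l,a}=\EE\,\xi(g_l(t,a))$ are finite and do not depend on $t$. By \eqref{eq:beta},
\[
\beta_l(t,k)=M,\qquad
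\beta_l(t-d_l,a-1)=\beta_l(t,a)\boxplus g_{l-1}(t,a).
\]
Together with \eqref{eq:g} and \eqref{eq:cons}, this gives
\[
\eta_{l,a-1}+\zeta_{l,a}=\eta_{l,a}+\zeta_{l-1,a}.
\]
Sum this relation over all rows and over the columns $a'>a$. Both sums telescope, and we obtain
\begin{equation}
\sum_{l=1}^K\eta_{l,a}+\sum_{a'>a}\zeta_{K,a'}=K\xi(M)+\sum_{a'>a}\zeta_{0,a'} .
\label{eq:array}
\end{equation}
All terms are nonnegative. Hence \eqref{eq:facts} and \eqref{eq:hyp} yield
\begin{equation}
\sum_{l=1}^K\eta_{l,a}\le\frac{\delta k}{16}+\Bigl(1-r-\frac{7\delta}8\Bigr)k\le K-\frac{5\delta k}{16}.
\label{eq:surplus}
\end{equation}

We now turn this surplus into a tail bound. The function $x\mapsto\ln\cosh\sqrt x$ is concave and vanishes at zero. So for $|\beta|\le M$,
\[
2\ln\cosh\frac\beta2\ge\frac{\beta^2}{M^2}\,2\ln\cosh\frac M2\ge\frac{\beta^2}{M^2}(M-2\ln2)\ge\frac{\beta^2}{2M}.
\]
Also, $\beta-2\ln\cosh(\beta/2)=2\ln2\,(1-\xi(\beta))$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
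\[
e^{-\beta/(2M)}\le1-\frac1{2M}\Bigl(\beta-\frac{\beta^2}{2M}\Bigr)\le1-\frac{\ln2}{M}\bigl(1-\xi(\beta)\bigr).
\]
The messages $\beta_l(t,a)$ are independent by (P1). Thus \eqref{eq:surplus} and $\frac5{16}\ln2>\frac15$ give
\[
\EE\exp\Bigl(-\frac1{2M}\sum_{l=1}^K\beta_l(t,a)\Bigr)
\le\exp\Bigl(-\frac{\ln2}M\sum_{l=1}^K(1-\eta_{l,a})\Bigr)
\le\exp\Bigl(-\frac{\delta k}{5M}\Bigr).
\]
By Markov's inequality, $\sum_l\beta_l(t,a)<\delta k/5$ has probability at most $\exp(-\delta k/(10M))$. This is at most $\alpha/8$ by \eqref{eq:k}. Since $g_0(t,a)\ge-M$, the lemma follows.
\end{IEEEproof}

Individual messages may be harmful, in the sense that $\eta_{l,a}>1$. The proof never needs to identify the useful ones.

\subsection{Local iterations}

\begin{lemma}\label{lem:local}
Suppose that at most $\alpha n_0/2$ totals of a slot are below $A$ when its local iterations begin. Then the slot becomes settled.
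\end{lemma}

\begin{IEEEproof}
At the start, every total is at least $-(K+1)M\ge-kM$. Let $S_0$ be the set of bits whose totals are below $A$. Let $S_{i+1}$ be the set of bits $v$ for which more than $k$ local checks of $v$ contain a member of $S_i\setminus\{v\}$.

Suppose that all bits outside $S_i$ have total at least $A$ after $i$ iterations. Each of them then sends at least $M+\ln(4w)$. If all other neighbors of a check lie outside $S_i$, its message $\beta$ satisfies
\[
\tanh(\beta/2)\ge1-2e^{-M}-\tfrac12e^{-M}.
\]
So $e^\beta\ge\frac45e^M-1\ge e^{M-1}$, and $\beta\ge3M/4$. A bit outside $S_{i+1}$ receives at least $3k$ such messages, and each of its other local messages is at least $-M$. After $i+1$ iterations its total is therefore at least
\[
-kM+3k\cdot\frac{3M}4-kM=\frac{kM}4\ge A .
\]
By induction, this bound holds outside $S_i$ after $i$ iterations, for every $i\ge1$.

It remains to show that $|S_{i+1}|\le|S_i|/2$ whenever $|S_i|\le\alpha n_0/2$. This is clear if $S_i$ is empty. Otherwise suppose that it fails, and choose $V\subseteq S_{i+1}$ with $|V|=\lfloor|S_i|/2\rfloor+1$. The set $S=S_i\cup V$ satisfies $|S|\le2|S_i|\le\alpha n_0$ and $|S|<3|V|$.

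Count the edges from $S$ to checks that have at least two neighbors in $S$. The bits of $V$ alone contribute more than $k|V|$ such edges. By Lemma~\ref{lem:graph}, there are at most $2\cdot\frac1{24}\cdot4k|S|<k|V|$ of them. This is a contradiction. Hence $S_i$ is empty for $i=\lceil\log_2n_0\rceil$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $F_t$ be the number of bits in slot $t$ with $g_K<\delta k/5-M$. Suppose that $F_t\le\alpha n_0/2$ for all $1\le t\le T$. Then \eqref{eq:facts} and Lemmas~\ref{lem:ref} and~\ref{lem:local} show, by induction on $t$, that every slot is settled. All decisions are then correct. It thus suffices to bound the probability that some $F_t$ exceeds $\alpha n_0/2$. Define
\[
\bar h=\frac1n\sum_{i,j}\xi(\sat(\lambda_{i,j})).
\]
For every $x$ we have $\xi(\sat(x))\le\xi(x)+\xi(M)$, so $\bar h\le1-\hat I+\delta/16$.

\emph{Part (a).} Because of the scrambler, the labels are uniform and independent of the interleaver. The records are therefore independent of the interleaver too. Condition on the records, and assume that
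\begin{equation}
\bar h\le1-r-7\delta/8.
\label{eq:good}
\end{equation}
The interleaver now assigns the $N$ records to the $N$ words uniformly at random.

By (P2), each $g_K(t,a,z)$ with $1\le t\le T$ is a function of at most $d_0$ records drawn without replacement, with one entry used from each. Drawing them with replacement changes their joint law by at most $d_0^2/N$ in total variation. The inputs then become independent. The law of an input in column $\gamma m+j$ is the empirical law of $\sat(\lambda_{i,j})$ over $i$. So the left side of \eqref{eq:hyp} equals $\bar h$, and Lemma~\ref{lem:key} applies. For $Z$ large enough,
\[
\EE F_t\le n_0\Bigl(\frac\alpha8+\frac{d_0^2}N\Bigr)\le\frac{\alpha n_0}4 .
\]

A word lies in a single copy $z$, so its record affects at most $k$ of the values $g_K$ in slot $t$. Exchanging two records therefore changes $F_t$ by at most $2k$. Reveal the assignment one word at a time. Any two outcomes of one such step can be coupled so that the complete assignments differ by a single exchange. The resulting martingale has increments at most $2k$, and Azuma's inequality gives
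\[
\Pr\Bigl\{F_t>\frac{\alpha n_0}2\Bigr\}
\le\exp\Bigl(-\frac{(\alpha n_0/4)^2}{2N(2k)^2}\Bigr)
=\exp\Bigl(-\frac{\alpha^2Z^2}{128N}\Bigr)\le e^{-cn},
\]
with $c=\alpha^2/\bigl(128k^2(T+md_0)^2\bigr)$. A union bound over $t$ yields
\begin{equation}
P_e\le\Pr\{\bar h>1-r-7\delta/8\}+Te^{-cn}.
\label{eq:final}
\end{equation}
Since $\hat I\ge r+\delta$ implies \eqref{eq:good}, this proves \eqref{eq:a}.

\emph{Part (b).} In a memoryless system, the records listed in the order of the words are independent and identically distributed for every interleaver. The joint law of the $F_t$ is thus the same as with a random interleaver, and \eqref{eq:final} still holds. Now $\bar h$ is an average of $N$ independent variables with values in $[0,2M]$, and its mean is at most $1-r-15\delta/16$. By Hoeffding's inequality, the first term of \eqref{eq:final} is at most $\exp(-N\delta^2/(512M^2))$. Decreasing $c$ if necessary gives \eqref{eq:b}. \hfill$\blacksquare$

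\section{Achievable Rates for Mismatched Metrics}
\label{sec:rates}

Consider a memoryless system with transition law $p(y|x)$. Let $U_1,\dots,U_m$ be uniform label bits, $X=\mu(U_1,\dots,U_m)$, and $Y$ the output. We call a rate $R>0$ \emph{iteratively achievable} with a demapper if the codes and decoder of Section~\ref{sec:model} carry at least $R$ bits per channel use with exponentially small error probability. Theorem~\ref{thm:main}(b), with $r=R/m$ and $\delta$ small, shows that every $R<I_\varphi$ is iteratively achievable. It remains to evaluate $I_\varphi$.

\subsection{Bit metrics}

\begin{corollary}\label{cor:bit}
Let $q_j(u,y)\ge0$ be bit metrics with $q_j(U_j,Y)>0$ almost surely, and let $s>0$. With the demapper $\varphi_j(y)=s\ln\bigl(q_j(0,y)/q_j(1,y)\bigr)$, every rate below
\begin{equation}
\sum_{j=1}^m\EE\Biggl[\log_2\frac{q_j(U_j,Y)^s}{\frac12q_j(0,Y)^s+\frac12q_j(1,Y)^s}\Biggr]
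\label{eq:bitgmi}
\end{equation}
is iteratively achievable. No feedback to the demapper is used.
\end{corollary}

\begin{IEEEproof}
The $j$-th logarithm in \eqref{eq:bitgmi} equals $1-\xi(\lambda_j)$.
\end{IEEEproof}

The supremum of \eqref{eq:bitgmi} over $s$ is the GMI of the BICM decoder \cite[Theorem~2]{martinez}. The exact bit metrics with $s=1$ give the BICM capacity $\sum_jI(U_j;Y)$, and the max-log metrics give the max-log GMI. The parameter $s$ has no effect on a maximum-metric decoder. Here it is a physical scaling of the soft values, in agreement with the design rule of \cite{nguyen}.

\subsection{Symbol metrics}

\begin{corollary}\label{cor:symbol}
Let $q(x,y)\ge0$ be a symbol metric with $q(X,Y)>0$ almost surely, let $s>0$, and let $f:\Xc\to\mathbb R$. Put $Q(x,y)=q(x,y)^se^{f(x)}$ and
\[
\Sigma(y,u_1,\dots,u_j)=\sum_{u_{j+1},\dots,u_m}Q\bigl(\mu(u_1,\dots,u_m),y\bigr).
\]
With the demapper
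\begin{equation}
\varphi_j(y,u_1,\dots,u_{j-1})=\ln\frac{\Sigma(y,u_1,\dots,u_{j-1},0)}{\Sigma(y,u_1,\dots,u_{j-1},1)},
\end{equation}
where $0/0$ is read as $1$, every rate below
\begin{equation}
\EE\Biggl[\log_2\frac{q(X,Y)^se^{f(X)}}{\sum_{x'}P(x')q(x',Y)^se^{f(x')}}\Biggr]
\label{eq:lm}
\end{equation}
is iteratively achievable. Here $P(x)=2^{-m}|\mu^{-1}(x)|$ is the law of $X$.
\end{corollary}

\begin{IEEEproof}
We have $\xi(\lambda_j)=\log_2\bigl(\Sigma(Y,U_1,\dots,U_{j-1})/\Sigma(Y,U_1,\dots,U_j)\bigr)$. The sum over $j$ telescopes to $\log_2\bigl(\Sigma(Y)/Q(X,Y)\bigr)$, and $\Sigma(Y)=2^m\sum_{x'}P(x')Q(x',Y)$.
\end{IEEEproof}

For $f=0$, \eqref{eq:lm} is the GMI of $q$ at parameter $s$. Its supremum over $s$ and $f$ is the LM rate \cite{merhav,csiszar}. On finite alphabets, \eqref{eq:lm} is continuous in $P$ among distributions with a given support. Many-to-one labelings therefore reach the LM rate of every input distribution. Treating blocks of channel uses as symbols reaches the product-space rates of Csisz\'ar and Narayan \cite{csiszar} as well. For bounded metrics that are positive on the support of the channel, the limit of these rates is the mismatch capacity under stochastic decoding \cite{molina}.

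The choice $q(x,y)=p(y|x)$, $s=1$, $f=0$ gives the coded modulation capacity $I(X;Y)$, for every labeling. No code with these scrambled inputs can exceed this rate. Hence Theorem~\ref{thm:main} cannot hold with a negative gap $\delta$, for any code and decoder. For $m=1$ we also obtain a short proof that universal capacity-achieving LDPC codes exist, a fact first established in \cite{kru}.

\subsection{Channels with memory}

The bound \eqref{eq:a} assumes neither independence nor stationarity. Whenever $\Pr\{\hat I<r+\delta\}$ tends to zero, so does the error probability. This covers, for example, a receiver that ignores intersymbol interference or treats nonlinear distortion as Gaussian noise. For these codes, a GMI measured on the received block is thus a rigorous sufficient criterion for decoding.

Nonergodic channels are covered too. Suppose that the system is memoryless given a random state $H$, with GMI $I_\varphi(H)$. The constants in \eqref{eq:b} do not depend on the channel, so
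\begin{equation}
P_e\le\Pr\{I_\varphi(H)<m(r+\delta)\}+(T+1)e^{-cn}.
\end{equation}
One code therefore attains the GMI outage probability, up to the gap $\delta$, for every fading law and every channel estimator.

\section{Extrinsic Side Information}
\label{sec:ext}

Consider now a memoryless system whose demapper accepts side information on any subset of the other label bits. For $S\subseteq\{1,\dots,m\}\setminus\{j\}$, let $\psi_{j,S}(y,u_S)$ be its soft value for bit $j$ when the bits in $S$ are given. It may be exact, max-log, or obtained in any other way. Put
\[
G_j(S)=\EE\bigl[1-\xi\bigl((-1)^{U_j}\psi_{j,S}(Y,U_S)\bigr)\bigr].
\]
If each other bit is revealed independently with probability $\omega$, the EXIT curve is
\begin{equation}
I_{\rm ext}(\omega)=\sum_{j=1}^m\ \sum_{S\not\ni j}\omega^{|S|}(1-\omega)^{m-1-|S|}\,G_j(S).
\end{equation}
For the exact demapper, this is the pseudo-generalized mutual information of \cite[Section~V]{martinez} with erasure-type extrinsic information. As noted there, its values can exceed the channel capacity. Its integral, however, is a rate of the iterative decoder.

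\begin{theorem}\label{thm:area}
For every such demapper there is an ordering of the label positions under which every rate below $\int_0^1I_{\rm ext}(\omega)\,d\omega$ is iteratively achievable.
\end{theorem}

\begin{IEEEproof}
Give the positions independent uniform marks in $[0,1]$, and order them by their marks. Let $S_j$ be the set of positions that precede $j$. Given that $j$ has mark $\omega$, each other position lies in $S_j$ independently with probability $\omega$. Hence
\[
\EE\sum_{j=1}^mG_j(S_j)=\int_0^1I_{\rm ext}(\omega)\,d\omega .
\]
Some ordering does at least as well as this average. Renumber the positions in that order and take $\varphi_j=\psi_{j,S_j}$. Then $I_\varphi=\sum_jG_j(S_j)$, and Theorem~\ref{thm:main}(b) applies.
\end{IEEEproof}

For the exact demapper, the integral equals the coded modulation capacity. This is the area property of Ashikhmin, Kramer and ten Brink \cite{ashikhmin}, and that rate is also reached by multistage decoding \cite{imai}. Theorem~\ref{thm:area} shows that the area is achievable for any demapper, with a binary code that is not matched to the shape of the curve. The side information comes from the decoder itself.

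\section{Conclusions}
\label{sec:concl}

Sum-product decoding of a single sequence of LDPC codes achieves the GMI of every demapper on every channel. The proof uses only the conservation of logarithmic loss, and needs no symmetry, degradation or fixed-point analysis. The mismatched-decoding rates derived for BICM in \cite{martinez} are therefore rates of an iterative receiver.

Three questions remain open. First, we use a particular code and a serial schedule. We have not proved the conjecture of \cite{yedla}, which concerns the standard coupled ensemble with parallel updates. Second, although the node degrees are polynomial in $1/\delta$, the delay $d_0=k^K$ grows faster than exponentially in $1/\delta$. The result is thus asymptotic rather than a practical design. Third, the exponent $c$ is far below the random coding exponent. We do not know whether an iterative decoder can attain the error exponent of coded modulation.

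\end{document}
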